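\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Plant}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\cost}{cost}

\title{The Space--Approximation Trade-off for Streaming Maximum Coverage\\ under Budget and Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much space a multi-pass streaming algorithm needs in order to beat the ratio $1-1/e$ for maximum coverage under a budget, group cardinality or matroid constraint. The input consists of $m$ subsets of $\{1,\dots,n\}$, and a feasible solution has at most $k$ sets. Under a plain cardinality constraint, $\tO(m)$ space is known to suffice for every constant ratio below $1$. For the other three constraints, the space turns out to be a staircase with infinitely many steps. Let $\alpha_p=1-(1-1/p)^p$, so that $\alpha_1=1$, $\alpha_2=3/4$, $\alpha_3=19/27$, and $\alpha_p$ decreases to $1-1/e$. We prove the following for every integer $p\geq1$.
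\begin{itemize}
\item Every ratio below $\alpha_p$ is achievable with $O(1)$ passes and $\tO(mk^{1/p})$ space.
\item For every ratio above $\alpha_{p+1}$ and every $\delta>0$, a $T$-pass algorithm needs $\Omega(mk^{1/p-\delta}/T)$ space when $m$ is a sufficiently large polynomial in $k$. This holds with unbounded running time, with only $p+1$ groups or $p+1$ distinct costs, and for estimating the optimal value.
\end{itemize}
In particular, with two groups or two distinct costs, beating $3/4$ in a constant number of passes requires $\Omega(mn^{1-\delta})$ space, which is nearly the size of the input.
\end{abstract}

\section{Introduction}

In the \emph{maximum coverage problem} we choose a feasible collection from $m$ subsets of $[n]=\{1,\dots,n\}$ so as to maximize the size of its union. The basic version allows any $k$ sets. Three generalizations are standard.
\begin{itemize}
\item \emph{Budget:} every set has a positive integer cost, and the total cost must be at most $L$.
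\item \emph{Group cardinality:} the sets are divided into $\ell$ groups, and at most $k_j$ sets may be taken from group $j$.
\item \emph{Matroid:} the chosen sets must be independent in a matroid. This includes group cardinality.
\end{itemize}
Throughout, $k\leq m$ is a known upper bound on the number of sets in a feasible collection, and $\opt$ is the optimal coverage. In polynomial time all these versions behave alike: the ratio $1-1/e$ is achievable \cite{KMN,AS04,CCPV}, and it is optimal unless $\mathrm{P}=\mathrm{NP}$ \cite{Feige}.

\paragraph{Streaming Algorithms.}
We use the streaming-set model. Sets arrive one at a time in adversarial order, each with its ID and, where relevant, its cost or group. A matroid is accessed through an independence oracle on IDs. Space is measured in bits, and running time is unrestricted. The notation $\tO(\cdot)$ hides factors polylogarithmic in $m,n,L$, and constants that depend on the approximation ratio.

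McGregor and Vu \cite{MV} asked which ratios can be achieved in $o(mn)$ space. For a cardinality constraint, they and Bateni et al.\ \cite{BEM} showed that polylogarithmically many bits per set are enough for any constant ratio below $1$. It is natural to expect that such a compression also exists for the other constraints. We show that it does not, and we determine how many bits per set each ratio costs.

\subsection{Related Work}

\paragraph{Cardinality Constraint.}
For constant $\epsilon$, space $\tO(k)$ gives the ratio $1/2-\epsilon$ in one pass and $1-1/e-\epsilon$ in $O(1/\epsilon)$ passes \cite{MV}. For constant $k$, linear space in $m$ is needed to beat $1-(1-1/k)^k$ in constantly many passes \cite{MV}. Feldman et al.\ \cite{FNSZ} proved that beating $1/2$ in one pass needs $\Omega(m/k^3)$ space. The ratio $1-\epsilon$ is achievable in one pass and $\tO(m/\epsilon^3)$ space \cite{MV,BEM}, and Assadi \cite{Assadi} proved a multi-pass lower bound of $\tilde\Omega(m/\epsilon^2)$.

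\paragraph{Budget and Matroid Constraints.}
McGregor and Vu \cite{MV} obtained the ratio $1/3-\epsilon$ for budgets in one pass, and $1/2-\epsilon$ for group cardinality in several passes. Later work mostly concerns submodular maximization with memory close to linear in $k$. For matroids, Feldman et al.\ \cite{FLNSZ} achieve $0.3178$ in one pass and $1-1/e-\epsilon$ in several. Hajiaghayi et al.\ \cite{HMM} show that the first ratio is essentially optimal in that regime, and that the second takes $\Theta(1/\epsilon)$ passes. Multi-pass algorithms for budgets appear in \cite{HK}. Ratios close to $1$ are possible in small space when every element lies in few sets \cite{Sellier}.

For general set systems and ratios above $1-1/e$, the best algorithm we know of stores a distinct-elements sketch of every set \cite{MV}. It uses $\tO(mk)$ space and achieves $1-\epsilon$ under any constraint. The multi-pass lower bounds we know of for constant ratios are those inherited from the cardinality case, and they are at most linear in $m$.

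\paragraph{Set Cover.}
The closest result in spirit is Assadi's bound of $\tilde\Theta(mn^{1/a})$ for approximating set cover within a factor $a$ in many passes \cite{Assadi}, which builds on \cite{HIMV}. Assadi and Sundaresan \cite{AS26} recently settled the dependence on the number of passes. These set cover instances are hard because of a few uncovered elements, so they give no constant gap for maximum coverage.

\subsection{Our Contributions}

Let $\alpha_p=1-(1-1/p)^p$. Our main result is that, under each of the three constraints,
\[
\text{a ratio }\alpha\in(\alpha_{p+1},\alpha_p)\text{ has multi-pass space complexity } m\,k^{1/p},
\]
up to polylogarithmic factors in the upper bound and a factor $k^{\delta}$, for any $\delta>0$, in the lower bound. Figure~\ref{fig:results} lists the statements. They have the following consequences.
\begin{itemize}
\item \emph{Above $3/4$, almost no compression is possible.} The hard instances have $n=\tO(k)$, so the space is $\Omega(mn^{1-\delta})$ already for two groups or two distinct costs. The $\tO(mk)$-space algorithm of \cite{MV} is therefore essentially optimal in this range, even among multi-pass algorithms.
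\item \emph{Beating $1-1/e$ requires superlinear space.} The ratio $1-1/e+\eta$ costs about $k^{2e\eta}$ bits per set when $\eta$ is small, because $\alpha_p=1-1/e+1/(2ep)+O(p^{-2})$.
\item \emph{With $\ell$ groups, the threshold for $\tO(m)$ space is exactly $\alpha_\ell$.} The case $\ell=1$ is the $(1-\epsilon)$ approximation of \cite{MV,BEM}.
\end{itemize}
The lower bound assumes $m\geq k^C$ for a constant $C$ that depends on the ratio and on $\delta$. We do not settle smaller $m$, the endpoints $\alpha=\alpha_p$, or the single-pass complexity of ratios below $3/4$. The algorithms take exponential time, which cannot be replaced by polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\begin{figure}[t]
\centering
\begin{tabular}{cccccc}
\hline
Theorem & Bound & Passes & Space & Ratio & Constraint\\
\hline
\ref{thm:matroid} & upper & $O(1)$ & $\tO(mk^{1/p})$ & $\alpha_p-\epsilon$ & matroid\\
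\ref{thm:budget} & upper & $O(1)$ & $\tO(mk^{1/p})$ & $\alpha_p-\epsilon$ & budget\\
\ref{thm:groups} & upper & $O(1)$ & $\tO(m)$ & $\alpha_\ell-\epsilon$ & $\ell$ groups\\
\ref{thm:lower} & lower & $T$ & $\Omega(mk^{1/p-\delta}/T)$ & $\alpha_{p+1}+\epsilon$ & $p+1$ groups, or budget\\
\hline
\end{tabular}
\caption{Summary of results. The parameters $p,\ell,\epsilon,\delta$ are constants.}
\label{fig:results}
\end{figure}

\paragraph{Our techniques.}
Both bounds come from the fact that a solution can mix a few large sets with many small ones. With $s$ bits per set, we can optimize almost exactly over sets whose sizes lie within a factor of about $s$. Taking $s=k^{1/p}$ gives $p$ layers. Rounding the layers independently loses the factor $\alpha_p$, as in combinatorial auctions with $p$ bidders \cite{DS}. We use the thresholding and subsampling ideas of \cite{MV}, and we solve the fractional problem by the Frank--Wolfe method \cite{FW}.

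The lower bound has $p+1$ layers. In one distribution they almost partition the universe, and in the other they overlap at least as much as independent sets do. The gadget is a nested version of the partition systems used in \cite{Feige,MV}. Consecutive layers are linked by a hidden matching of Reed--Solomon codewords. This resembles Boolean hidden hypermatching \cite{VY}, except that no player knows the matching. We plant its edges one at a time and control each step by truncated inclusion--exclusion, as in \cite{EGLNV}. The main difficulty is that exposing the planted sets of any one layer would reveal the whole structure. We handle this by an induction over the layers, using the decomposition into dense sources of \cite{GLMWZ,CDGS}.

\section{Algorithms for Constrained Maximum Coverage}

We first give an algorithm for instances that are already divided into layers, and then construct the layers for each constraint.

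\paragraph{Notation.}
For a collection $I$ of sets, $\C(I)$ is their union. For $w:[n]\to[0,1]$ and $A\subseteq[n]$, let $w(A)=\sum_{e\in A}w(e)$. Logarithms are base $2$. We fix $p$ and $\epsilon\leq1/2$, with $1/\epsilon$ an integer. The constant in an error term $O_p(\epsilon z)$ depends only on $p$, so the theorems follow by rescaling $\epsilon$.

Until Section~\ref{sec:guess}, we assume that we know a number $z=\tO(k)$ with $\opt\leq z\leq2\opt$. The union of a feasible collection can then be stored in $\tO(k)$ space. We ignore sets that are infeasible on their own.

\subsection{$(\alpha_p-\epsilon)$ approximation for layered instances}

\paragraph{Approach.}
A union bound over collections of at most $K$ sets needs a sample in which the optimum has size $\tO(K)$. A set of size $sz/K$ has only $\tO(s)$ elements in such a sample. We therefore use a different sampling rate for each layer.

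\paragraph{Technical Details.}
The following lemma is a weighted form of the subsampling lemma in \cite{MV}.

\begin{lemma}\label{lem:sample}
Let $w:[n]\to[0,1]$ and $K\geq1$. Let $\mathcal A$ be a family of at most $(m+1)^K$ subsets of $[n]$, each with $w(A)\leq z$. There is $\rho=\tO(K)/z$ for which the following holds. Sample each $e$ with probability $\pi(e)=\min\{1,\rho w(e)\}$, using a suitable hash function of $\tO(K)$ bits. Let $\hat w(A)$ be the sum of $w(e)/\pi(e)$ over the sampled $e\in A$. With high probability, $|\hat w(A)-w(A)|\leq\epsilon z$ for all $A\in\mathcal A$, and every input set $S$ contains $O(\rho w(S)+\log(mn))$ sampled elements.
\end{lemma}

\begin{proof}
Let $X$ be a sum of $\lambda$-wise independent $[0,1]$-valued variables with mean $\mu$, where $\lambda\geq4$ is even. Bellare and Rompel \cite{BR} proved that
\[
\Pr[|X-\mu|\geq a]\leq 8\bigl((\lambda\mu+\lambda^2)/a^2\bigr)^{\lambda/2}.
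\]
Take $\lambda$ to be a large multiple of $K\lceil\log(mn)\rceil$, and let $\rho=8\lambda/(\epsilon^2z)$. Elements with $\pi(e)=1$ cause no error. The other elements of $A$ contribute $X/\rho$ to $\hat w(A)$, where $X$ counts those that are sampled and $\E X\leq\rho z$. With $a=\epsilon\rho z$, the failure probability is at most $8\cdot2^{-\lambda}$. A union bound gives the first claim. The second follows from the same inequality with independence $\Theta(\log(mn))$.
\end{proof}

\begin{definition}
A \emph{layering of width $s\geq1$} consists of weights $\omega:[n]\to[0,1]$, families $\F_1,\dots,\F_p$ of feasible collections, each containing $\emptyset$, and positive integers $K_1,\dots,K_p=O(k)$, such that
\[
|I|\leq K_j\quad\text{and}\quad \omega(S)=O(sz/K_j)\qquad\text{for all } I\in\F_j \text{ and } S\in I.
\]
We require that $\omega$ and the families be described by $\tO(m)$ stored bits and the constraint.
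\end{definition}

\begin{lemma}\label{lem:layers}
Given a layering of width $s$, we can use $O(1)$ passes and $\tO(ms)$ space to find $I_j\in\F_j$ such that, with high probability, for all $O_1\in\F_1,\dots,O_p\in\F_p$,
\[
\omega\bigl(\C(I_1\cup\dots\cup I_p)\bigr)\geq\alpha_p\,\omega\bigl(\C(O_1\cup\dots\cup O_p)\bigr)-4p^2\epsilon z .
\]
\end{lemma}

\begin{proof}
Let $\phi(x)=1-(1-x/p)^p$. On $[0,p]$ we have $0\leq\phi'\leq1$ and $-1\leq\phi''\leq0$. For $Y\in[0,p]^n$ let $G(Y)=\sum_e\omega(e)\phi(Y_e)$. We maintain $Y=y_1+\dots+y_p$, where $y_j$ is a convex combination of indicator vectors $\one_{\C(I)}$ with $I\in\F_j$. Start with $y_j=0$, and repeat the following $\lceil\epsilon^{-1}\ln\epsilon^{-1}\rceil$ times.
\begin{enumerate}
\item Let $w(e)=\omega(e)\phi'(Y_e)$. For each $j$, apply Lemma~\ref{lem:sample} with $K=K_j$ and a fresh hash function. In one pass, store the sampled elements of every set that occurs in $\F_j$.
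\item For each $j$, find $J_j\in\F_j$ that maximizes $\hat w(\C(J_j))$ by exhaustive search.
\item In a second pass, store $\C(J_j)$. Set $y_j\leftarrow(1-\epsilon)y_j+\epsilon\one_{\C(J_j)}$.
\end{enumerate}
Since $w\leq\omega$, Step 1 stores $\tO(s)$ elements per set. The unions take $\tO(k)$ space in total.

Let $V=\sum_j\one_{\C(J_j)}$ and $Y^*=\sum_j\one_{\C(O_j)}$. Lemma~\ref{lem:sample} and the concavity of $G$ give
\[
\langle w,V-Y\rangle\geq\langle w,Y^*-Y\rangle-2p\epsilon z\geq G(Y^*)-G(Y)-2p\epsilon z .
\]
Also $\|V-Y\|_2^2\leq p\|V-Y\|_1\leq2p^2z$. By Taylor's theorem, an iteration therefore changes the gap $g=G(Y^*)-G(Y)$ to at most $(1-\epsilon)g+3p^2\epsilon^2z$. The initial gap is at most $pz$, so the final gap is at most $4p^2\epsilon z$. Moreover, $G(Y^*)\geq\alpha_p\,\omega(\C(\bigcup_jO_j))$ because $\phi(1)=\alpha_p$.

Now draw each $I_j$ independently from the convex combination that defines $y_j$. By the AM--GM inequality, $e$ is covered with probability $1-\prod_j(1-y_{j,e})\geq\phi(Y_e)$. The expected covered weight is thus at least $G(Y)$. There are only $O(1)$ outcomes, and their unions are stored, so we can return the best one.
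\end{proof}

\subsection{$(\alpha_p-\epsilon)$ approximation in $\tO(mk^{1/p})$ space for matroids}

\paragraph{Approach.}
We run a threshold greedy algorithm that takes only an $\epsilon$ fraction of each set it selects. The spans of the selected sets define the layers. We cut between layers at thresholds where few of the selected sets lie, so that the layers can be treated independently.

\paragraph{Technical Details.}
Let $R=2/\epsilon^2$ and $s=\max\{2^R,\lceil k^{1/p}\rceil\}$. Maintain an independent collection $B$, initially empty. Let $\omega(e)=(1-\epsilon)^{d(e)}$, where $d(e)$ is the number of sets in $B$ that contain $e$. For $j=1,\dots,p-1$ and $i=1,\dots,R$, make one pass with the threshold $\tau_{j,i}=2^{-i}z/s^j$. In this pass, add $S\notin B$ to $B$ if $B\cup\{S\}$ is independent and $\omega(S)\geq\tau_{j,i}$. Let $B_{j,i}$ be the collection at the end of the pass.

Adding $S$ increases $\sum_e(1-\omega(e))$ by $\epsilon\,\omega(S)$, and this sum never exceeds $|\C(B)|\leq z$. The thresholds at which the sets of $B$ were added therefore sum to at most $z/\epsilon$. Consecutive thresholds decrease by a factor of at least $2$, so
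\[
\sum_{j,i}\tau_{j,i}|B_{j,i}|\leq2z/\epsilon .
\]
Hence for each $j<p$ we can choose $i$ so that $\tau_j:=\tau_{j,i}$ and $B_j:=B_{j,i}$ satisfy
\begin{equation}\label{eq:cut}
\tau_j|B_j|\leq\epsilon z .
\end{equation}
From now on, $B$ and $\omega$ denote their final values.

Let $B_0=Q_0=\emptyset$ and $\tau_0=z$. For $1\leq j<p$ let $Q_j$ be the span of $B_j$, and let $Q_p$ contain all sets. Weights only decrease, so every $S\notin Q_j$ has $\omega(S)\leq\tau_j\leq z/s^j$. Define
\[
\F_j=\{I\subseteq Q_j\setminus Q_{j-1}: I\cup B_{j-1}\text{ is independent}\}.
\]
By \eqref{eq:cut} and $k\leq s^p$, the rank of $Q_j$ is at most $K_j:=\min\{k,2^Rs^j\}$. This is a layering of width $s$. Any union $I=I_1\cup\dots\cup I_p$ with $I_j\in\F_j$ is independent, since $I_j$ is independent in the contraction by $Q_{j-1}$.

Let $O$ be optimal. By matroid augmentation, deleting at most $|B_{j-1}|$ sets from $O\cap(Q_j\setminus Q_{j-1})$ leaves a member of $\F_j$. By \eqref{eq:cut}, the deleted sets have total weight at most $\epsilon z$ in each layer. Lemma~\ref{lem:layers} therefore finds an independent $I$ with
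\[
\omega(\C(I))\geq\alpha_p\,\omega(\C(O))-O_p(\epsilon z).
\]

It remains to combine $I$ with $B$. The point $x=\epsilon\one_B+(1-\epsilon)\one_I$ lies in the matroid polytope. Suppose that each set $S$ is taken independently with probability $x_S$. Then $e$ is uncovered with probability at most $\omega(e)$, and at most $\epsilon\,\omega(e)$ if $e\in\C(I)$. Since $\sum_e(1-\omega(e))+\omega(\C(O))\geq\opt$, the expected coverage is at least
\[
\sum_e(1-\omega(e))+(1-\epsilon)\,\omega(\C(I))\geq\alpha_p\opt-O_p(\epsilon z).
\]
Swap rounding \cite{CVZ} turns a convex combination of independent collections into a random independent collection. It uses only the matroid, and for every submodular objective its expected value is at least that of independent sampling. No outcome exceeds $\opt$, so by Markov's inequality the best of $O(\log(mn))$ trials covers $\alpha_p\opt-O_p(\epsilon z)$ elements with high probability. One more pass identifies the best trial. Together with Section~\ref{sec:guess}, this proves the following.

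\begin{theorem}\label{thm:matroid}
For fixed $p\geq1$ and $\epsilon>0$, maximum coverage under a matroid constraint can be approximated within $\alpha_p-\epsilon$, with high probability, in $O(1)$ passes and $\tO(mk^{1/p})$ space.
\end{theorem}

\subsection{$(\alpha_p-\epsilon)$ approximation in $\tO(mk^{1/p})$ space for budgets}

\paragraph{Approach.}
We free a small part of the budget and spend it on sets of high density. After this, a cheap set has few uncovered elements, and the layers can be defined by cost.

\paragraph{Technical Details.}
Let $D=1/\epsilon$ and $s=\max\{4pD,\lceil k^{1/p}\rceil\}$. Store all costs. Order the sets of an optimal solution $O$ by cost, $c_1\geq c_2\geq\cdots$, and let $W=\sum_{i\geq D}c_i$. If $W=0$ then $|O|<s$. In that case we apply Lemma~\ref{lem:layers} with $\omega\equiv1$ and a single layer of feasible collections of size at most $s$. We run this case in parallel, so assume $W>0$.

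Divide $O$ into $D$ classes according to the index modulo $D$. Every class costs at least $c_D+c_{2D}+\dots\geq\epsilon W$. Deleting some class loses at most $\epsilon\opt$ elements; let $O'$ be what remains. Guess a power of two $\Delta$ with $\epsilon W/(2p)<\Delta\leq\epsilon W/p$. Then $\cost(O')\leq L-p\Delta$.

Let $O_1$ consist of the sets of $O'$ with index at most $s$. For $j\geq2$, let $O_j$ consist of those with index in $(s^{j-1},s^j]$. For $j\geq2$ we have $\cost(O_j)\leq W$, and every set in $O_j$ costs at most
\[
\frac{W}{s^{j-1}-D+1}\leq\gamma_j:=\frac{4pD\Delta}{s^{j-1}}\leq\Delta .
\]
For $j\geq2$, guess the number $L_j$ obtained by rounding $\cost(O_j)$ up to a multiple of $\Delta$. Let $L_1=L-\Delta-\sum_{j\geq2}L_j$, which is at least $\cost(O_1)$. There are $O(\log L)$ guesses in all.

Start with $B=\emptyset$. In one pass, add $S$ to $B$ if $\cost(S)\leq\Delta$ and $|S\setminus\C(B)|>z\cost(S)/\Delta$. We claim that $\cost(B)<\Delta$ at all times. If this holds before an addition, then afterwards $\cost(B)<2\Delta\leq L$. So $B$ is feasible, and $z\geq|\C(B)|>z\cost(B)/\Delta$, which proves the claim.

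Let $\omega$ be the indicator of $[n]\setminus\C(B)$. Let $\F_j$ consist of the collections of at most $K_j=s^j$ sets with total cost at most $L_j$, where for $j\geq2$ each set must cost at most $\gamma_j$. Such a set has $\omega(S)\leq z\gamma_j/\Delta=O(z/s^{j-1})$, and a set in the first layer has $\omega(S)\leq z$. So this is a layering of width $s$, and $O_j\in\F_j$. Apply Lemma~\ref{lem:layers} and return $B\cup I_1\cup\dots\cup I_p$. Its cost is at most $L$, and its coverage is at least
\[
|\C(B)|+\alpha_p\,\omega(\C(O'))-O_p(\epsilon z)\geq\alpha_p\opt-O_p(\epsilon z).
\]

\begin{theorem}\label{thm:budget}
For fixed $p\geq1$ and $\epsilon>0$, budgeted maximum coverage can be approximated within $\alpha_p-\epsilon$, with high probability, in $O(1)$ passes and $\tO(mk^{1/p})$ space.
\end{theorem}

\subsection{$(\alpha_\ell-\epsilon)$ approximation in $\tO(m)$ space for $\ell$ groups}

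When the number of groups is constant, each group can serve as a layer. We may assume $1\leq k_j\leq k$. Let $a_j=\lfloor\epsilon k_j\rfloor$ and $B_j=\emptyset$. If $a_j\geq1$, make a pass in which a set $S$ of group $j$ joins $B_j$ whenever $|S\setminus\C(B_j)|>z/a_j$. Fewer than $a_j$ sets join, since otherwise a feasible collection would cover more than $z$ elements.

Let $\omega$ indicate the elements outside $\C(\bigcup_jB_j)$. Let $\F_j$ consist of the collections of at most $k_j-a_j$ sets from group $j$. Every set of group $j$ has $\omega(S)=O(z/k_j)$, so this is a layering of width $1$ with $K_j=k_j$. Assign each element covered by the optimum to one of its sets. In each group, delete the sets with the fewest assigned elements until at most $k_j-a_j$ remain. This loses at most $\epsilon\opt$ elements. We apply Lemma~\ref{lem:layers} with $p=\ell$ and add the collections $B_j$ to its output.

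\begin{theorem}\label{thm:groups}
For fixed $\ell\geq1$ and $\epsilon>0$, maximum coverage with $\ell$ groups can be approximated within $\alpha_\ell-\epsilon$, with high probability, in $O(1)$ passes and $\tO(m)$ space.
\end{theorem}

\subsection{Removing the Assumption on $z$}\label{sec:guess}

This step follows \cite{MV}. Guess a power of two $v$ with $\opt\leq v\leq2\opt$. Apply Lemma~\ref{lem:sample} to the unions of feasible collections, with $w\equiv1$, $K=k$, and $v$ in place of $z$. All elements have the same sampling probability $\pi$, and every feasible $I$ covers $\pi(|\C(I)|\pm\epsilon v)$ sampled elements. The sampled instance therefore has optimum $\tO(k)$, and an $\alpha$ approximation for it is an $\alpha-4\epsilon$ approximation for the original instance. Now guess $z$ for the sampled instance.

We run all guesses in parallel, abort any run that exceeds its space bound, and discard infeasible outputs. In a last pass, we estimate the coverage of each remaining output within a factor $1\pm\epsilon$, using a distinct-elements sketch of $\tO(1)$ bits \cite{CDIM}. We return the output with the largest estimate.

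\section{Lower Bounds}

In this section we show that the exponent $1/p$ in Theorems~\ref{thm:matroid} and~\ref{thm:budget} is optimal.

\begin{theorem}\label{thm:lower}
Fix an integer $p\geq1$ and constants $\alpha>\alpha_{p+1}$ and $0<\delta<1$. There is a constant $C$ such that the following holds for all large $k$ and all $m$ with $k^C\leq m\leq2^{k^{1/(2p)}}$. Suppose that a $T$-pass algorithm, with probability at least $2/3$, finds an $\alpha$ approximation or outputs a number in $[\alpha\opt,\opt]$. Then it uses $\Omega(mk^{1/p-\delta}/T)$ space. This holds for a group cardinality constraint with $p+1$ groups, and for a budget constraint with $p+1$ distinct costs, on a universe of size $n=O(k\log m)$.
\end{theorem}

\paragraph{Approach.}
A constant number of players form a tree. Each player other than the root holds $\Theta(m)$ sets, and each of these sets encodes a private word of length $N=\Theta(k^{1/p})$. A set also makes public guesses about one symbol held by each of its player's children. These guesses are the values of a low-degree polynomial. When the words are random, a feasible solution can make few correct guesses. We plant a solution whose guesses are all correct, and show that detecting it requires almost $N$ bits of communication per set.

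\subsection{The Hard Instances}

\paragraph{Parameters.}
Choose $\epsilon$, with $1/\epsilon$ an integer, so small that
\begin{equation}\label{eq:eps}
\alpha\bigl((1-\epsilon)^p-\epsilon\bigr)>\alpha_{p+1}+(p^2+p+2)\epsilon .
\end{equation}
Let $d\geq10p/\delta$ be an odd integer, $t=2d$, and $r=t/\epsilon$. Let $N$ be the largest multiple of $r$ with $(p+1)N^p\leq k$, and let $\theta=N^{-\delta/2}$. Let $q$ be a prime between $2N^{(p+1)(t+1)}$ and twice that number. A \emph{polynomial} always means a polynomial over $\Fq$ of degree less than $t$. Asymptotic notation refers to $N\to\infty$.

\paragraph{Players, items and words.}
The players are the nodes of a complete $r$-ary tree, with the leaves at level $0$ and the root at level $p$. The children of a node are numbered $1,\dots,r\in\Fq$. A leaf has a single \emph{type}. A type of an internal player is a tuple
\[
\bigl(g;\ (\vartheta_1,x_1),\dots,(\vartheta_r,x_r)\bigr),
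\]
where $g$ is a polynomial, $\vartheta_u$ is a type of child $u$, and $x_u\in[N]$. Each player has $N^{O(1)}$ types.

An \emph{item} is a type together with a copy number. If $C$ is large enough, we can give all types of a player the same number of copies so that every player has between $M$ and $2M$ items, where $M=\Theta(m)$ and the total is at most $m$. The items are public, and they are the IDs of the sets. We pad with empty sets to get exactly $m$ sets.

Every item $S$ of a player other than the root has a \emph{word} $Z_S\in\Fq^N$, known only to that player. The pair $(S,x)$ is an \emph{entry}, and its value is $Z_S[x]$.

\paragraph{Positions and labels.}
A \emph{position} is a tuple $(v_0,x_1,\dots,x_p)$, where $v_0$ is a leaf and $x_i\in[N]$. Positions carry the uniform probability measure. Let $S$ be an item of a player $v_j$ at level $j$, and let $v_0,v_1,\dots,v_j$ be the path from a leaf up to $v_j$. Unfolding the type of $S$ gives a type for each player below $v_j$. For $1\leq i\leq j$, suppose $v_{i-1}$ is child $u$ of $v_i$. The type at $v_i$ then specifies an index $x_i^*$ for child $u$, and a symbol $\sigma_i=g(u)$.

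We say that $S$ \emph{occupies} the positions $(v_0,x_1,\dots,x_p)$ with $v_0$ in the subtree of $v_j$ and $x_i=x_i^*$ for all $i\leq j$. Its \emph{label} at such a position is
\[
(\sigma_1,\dots,\sigma_j,Z_S[x_{j+1}])\in\Fq^{j+1}.
\]
For the root, the last symbol is $0$. The positions occupied by an item at level $j$ have measure $\mu_j=r^{j-p}N^{-j}$.

\paragraph{Sets.}
For now the universe is a probability space. A point consists of a uniform position and of independent bits $\xi_\lambda$, one for each string $\lambda$ over $\Fq$ of length $1,\dots,p+1$, with
\[
\Pr[\xi_\lambda=1]=\frac1{p+2-|\lambda|}.
\]
Let $A_\lambda$ be the event that $\xi_\lambda=1$ and $\xi_{\lambda'}=0$ for every nonempty proper prefix $\lambda'$ of $\lambda$. A telescoping product shows that $\Pr[A_\lambda]=1/(p+1)$. The set of an item $S$ contains a point if $S$ occupies its position, with some label $\lambda$, and $A_\lambda$ holds. Each player can compute her own sets.

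\paragraph{Constraints.}
In the group version, group $j$ consists of the items at level $j$ and has capacity $1/\mu_j$. In the budget version, an item at level $j$ costs $\mu_j$ and the budget is $p+1$. Multiplying by $N^p$ makes the costs integers. A collection that is feasible for the groups is feasible for the budget, and a collection that is feasible for the budget has at most $(p+1)N^p\leq k$ sets.

\paragraph{Distributions.}
Under the \emph{null} distribution $\Null$, all entries are independent and uniform. The \emph{planted} distribution $\Plant$ builds a list $\List_w$ of $\kappa_j=((1-\epsilon)N)^j$ items for each player $w$ at level $j$, from the leaves upward. The list of a leaf is one uniformly random item. An internal player $w$ at level $j$ repeats the following $\kappa_j$ times.
\begin{enumerate}
\item For each child $u$, independently pick a uniformly random unassigned entry $(S_u,x_u)$ with $S_u\in\List_u$.
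\item Pick a uniformly random polynomial $g$, and assign $Z_{S_u}[x_u]=g(u)$ for every $u$.
\item Append to $\List_w$ a uniformly random copy of the type $\bigl(g;(\mathrm{type}(S_u),x_u)_{u\in[r]}\bigr)$.
\end{enumerate}
Entries that are never assigned are independent and uniform.

Below child $u$, the new item occupies exactly those positions of $S_u$ whose $j$th index is $x_u$. By induction, the items of a list occupy pairwise disjoint sets of positions. In particular, they are distinct.

\subsection{The Gap}

\begin{lemma}\label{lem:yes}
Under $\Plant$, the items in the lists are feasible for both constraints and cover measure at least $(1-\epsilon)^p$.
\end{lemma}

\begin{proof}
There are $r^{p-j}\kappa_j\leq1/\mu_j$ listed items at level $j$. The list of the root occupies positions of measure $\kappa_p\mu_p=(1-\epsilon)^p$. Fix such a position, and let $\lambda$ be the label of the root item there. Follow the entries from which this item was built down to the leaf. At each level $j$ we find a listed item whose label is the prefix of $\lambda$ of length $j+1$. Since $\xi_\lambda=1$ always, there is a shortest prefix whose bit is $1$, and the corresponding item covers the point.
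\end{proof}

\begin{lemma}\label{lem:no}
Under $\Null$, with probability $1-o(1)$, every collection of cost at most $p+1$ covers measure at most $\alpha_{p+1}+p(p+1)\epsilon+o(1)$.
\end{lemma}

\begin{proof}
Consider such a collection, and call its items \emph{chosen}. A position is \emph{linked} if the label of one chosen item there is a proper prefix of the label of another.

\emph{Unlinked positions.}
Suppose that $h$ chosen items occupy an unlinked position. Their events $A_\lambda$ are increasing in the bits indexed by their labels and decreasing in all other bits. Harris's inequality \cite{Harris} states that increasing events in a product space are positively correlated, as are decreasing events. After complementing the other bits, it shows that none of the $A_\lambda$ holds with probability at least $(1-1/(p+1))^h$. The average of $h$ over all positions is the cost of the collection, which is at most $p+1$. By concavity, unlinked positions contribute at most $\alpha_{p+1}$ to the coverage. It remains to bound the measure of the linked positions.

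\emph{Rich entries.}
Fix a player $w$ at level $i+1$. Consider $t+1$ entries of chosen items at distinct children $u_0,\dots,u_t$ of $w$. Call them \emph{collinear} if their values are $g(u_0),\dots,g(u_t)$ for some polynomial $g$. Call an entry \emph{rich} if it belongs to a collinear tuple.

The children of $w$ have at most $a=(p+1)/\mu_i$ chosen items, and hence at most $aN\leq N^{p+1}$ entries of chosen items. Let $y=2a\lceil\log(m+1)\rceil$. If more than $(t+1)y$ entries are rich, we can greedily find $y$ collinear tuples, each containing an entry that occurs in no earlier tuple. A fixed sequence of this form is collinear with probability $q^{-y}$, because the new entry of each tuple must take a value determined by the other $t$. A union bound over the chosen items and the sequences gives probability at most
\[
(m+1)^a\bigl(N^{(p+1)(t+1)}/q\bigr)^y\leq(m+1)^{-a}.
\]
So, with probability $1-o(1)$, for every collection and every $w$ there are at most $(t+1)y$ rich entries at the children of $w$.

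\emph{Linked positions.}
Suppose that a position is linked by chosen items $S$ and $S'$, where $S$ is at level $i$ and has the shorter label. Let the player of $S$ be child $u$ of $w$, and let $g$ be the polynomial at $w$ in the type of $S'$. Then $Z_S[x_{i+1}]=g(u)$. There are two cases.

If $(S,x_{i+1})$ is rich, charge the position to this entry. An entry is charged measure at most $\mu_i/N$. There are $O(1)$ players, so the total charge is $O(\log m/N)=o(1)$.

Otherwise, charge the position to $S'$. For each internal node $w$ in the type of $S'$, with polynomial $g$, call child $u$ \emph{hit} if $g(u)$ is the value of a non-rich entry of a chosen item at $u$. At most $t$ children of $w$ are hit, since $t+1$ such entries would be collinear. Hence at most a $pt/r=p\epsilon$ fraction of the leaves below the player of $S'$ have a hit node on their path. The positions of $S'$ are spread evenly over these leaves, so $S'$ is charged at most $p\epsilon$ times its cost. The total charge is at most $p(p+1)\epsilon$.
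\end{proof}

\subsection{Hiding One Matching}

A \emph{density} is a nonnegative function with mean $1$ under the uniform distribution. We identify it with the distribution that it defines. For a partial assignment $\rho$, let $f(\rho)$ be the mean of $f$ over the uniform completions of $\rho$.

\begin{lemma}\label{lem:step}
Let $\varphi_1,\dots,\varphi_r$ be densities on $\Fq$, each within total variation distance $\beta\leq1$ of uniform. For a uniformly random polynomial $g$,
\[
\E\prod_{u=1}^r\varphi_u(g(u))\geq1-3^r\beta^{d+1}.
\]
\end{lemma}

\begin{proof}
Write $\varphi_u(g(u))=(1-a_u)+b_u$, where $a_u\in[0,1]$ and $b_u\geq0$ are the negative and positive parts of $\varphi_u(g(u))-1$. They have the same mean $\beta_u\leq\beta$. Expand the product according to the set $B$ of factors that contribute $b_u$, and drop the terms with $|B|>d$, which are nonnegative. Since $d$ is odd, the Bonferroni inequality applied to $\prod_{u\notin B}(1-a_u)$ gives
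\[
\prod_u\varphi_u(g(u))\geq\sum_{\substack{A\cap B=\emptyset\\ |A|,|B|\leq d}}(-1)^{|A|}\prod_{u\in A}a_u\prod_{u\in B}b_u .
\]
Any $t=2d$ values of $g$ are independent, so a term has mean $(-1)^{|A|}\prod_{u\in A\cup B}\beta_u$. Without the size restrictions, these means would sum to $\prod_u(1-\beta_u+\beta_u)=1$. At most $3^r$ terms are missing, and each has absolute value at most $\beta^{d+1}$.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $N\leq\nu\leq N^p$ and $c=\theta\nu\log^bN$ for a constant $b$. Let $f_1,\dots,f_r$ be densities on $\Fq^\nu$ that are bounded by $2^c$. Start with empty assignments $\rho_1,\dots,\rho_r$, and repeat the following at most $(1-\epsilon)\nu$ times: pick a random polynomial $g$, and for each $u$ assign $g(u)$ to an independently chosen, uniformly random unassigned coordinate of $\rho_u$. For large $N$,
\[
\E\prod_uf_u(\rho_u)\geq1-2/\nu .
\]
\end{lemma}

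\begin{proof}
Let $\Phi_i$ be the product after $i$ steps, so that $\Phi_0=1$. We show that
\begin{equation}\label{eq:drift}
\E[\Phi_{i+1}\mid\text{first $i$ steps}]\geq(1-\nu^{-2})\Phi_i-\nu^{-2},
\end{equation}
which gives $\E\Phi_i\geq1-2i\nu^{-2}$ by induction.

If $\Phi_i<\nu^{-2}$, the right side of \eqref{eq:drift} is negative. Otherwise $f_u(\rho_u)\geq\nu^{-2}2^{-(r-1)c}$ for each $u$. The conditional density $f_u/f_u(\rho_u)$ on the unassigned coordinates is then at most $\nu^22^{rc}$. Its relative entropy from uniform is thus at most $rc+2\log\nu$ bits.

Let $\varphi_u$ be the average of the one-coordinate marginals of this conditional density. There are at least $\epsilon\nu$ unassigned coordinates. By subadditivity and concavity of entropy, and by Pinsker's inequality, the distance of $\varphi_u$ from uniform is at most
\[
\sqrt{(rc+2\log\nu)/(\epsilon\nu)}\leq N^{-\delta/5}.
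\]
The $r$ coordinates are chosen independently, so the left side of \eqref{eq:drift} equals $\Phi_i\cdot\E\prod_u\varphi_u(g(u))$. Lemma~\ref{lem:step} finishes the proof, because $3^rN^{-\delta(d+1)/5}\leq N^{-2p}\leq\nu^{-2}$.
\end{proof}

\subsection{Hiding the Planted Solution}

Lemma~\ref{lem:matching} requires that little be known about the words in the children's lists. A protocol can reveal some words completely, so we first separate these from the rest.

Call a density on the input of a player \emph{dense} if there is a set $E$ of at most $\theta M$ \emph{exposed} items with the following property. For every set $J$ of items disjoint from $E$, the marginal density of $Z_J=(Z_S)_{S\in J}$ is at most $2^{\theta N|J|}$. For arbitrary $J$, the marginal density is then at most
\begin{equation}\label{eq:dense}
2^{\theta N|J|}\,q^{N|J\cap E|}.
\end{equation}
The next lemma is the standard decomposition of \cite{GLMWZ,CDGS}.

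\begin{lemma}\label{lem:dense}
Let $f\leq2^{\theta^2MN/2}$ be a density on the input of a player. There are dense densities $f^a$ and weights $\beta_a\geq0$ with $f\geq\sum_a\beta_af^a$ and $\sum_a\beta_a\geq1-1/N$.
\end{lemma}

\begin{proof}
We remove parts of the support until the remaining probability is below $1/N$. Let $Z$ have the distribution $f$ conditioned on what remains. Its density is at most $N2^{\theta^2MN/2}\leq2^{\theta^2MN}$. Choose an inclusion-maximal $E$ such that some value $\zeta$ satisfies
\[
\Pr[Z_E=\zeta]\geq(2^{\theta N}q^{-N})^{|E|}.
\]
The empty set qualifies, and the density bound gives $|E|\leq\theta M$. Remove the part on which $Z_E=\zeta$. The distribution conditioned on this part is dense, since a violation on $J$ would allow us to replace $E$ by $E\cup J$.
\end{proof}

Fix a dense density $f_v$, with exposed set $E_v$, for every player $v$ other than the root. Let $\rho_v$ be the partial assignment to the input of $v$ that its parent makes under $\Plant$. For a player $w$, define
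\[
F_w=\prod_{v\text{ a proper descendant of }w}f_v(\rho_v).
\]
Both $F_w$ and $\List_w$ depend only on the random choices made in the subtree of $w$. Our goal is $\E F_{\mathrm{root}}\geq1-o(1)$. The induction needs a stronger statement: even after weighting by $F_w$, the list of $w$ mostly avoids any small family of items. For a function $h$ on items, let $h(\List_w)$ be its average over the list.

\begin{lemma}\label{lem:induction}
For every constant $b\geq0$ and every level $j$ there is a constant $b'\geq0$ with the following property. Let $w$ be a player at level $j$, and let $h$ map the items of $w$ to $[0,1]$, with average at most $\theta\log^bN$. Then
\[
\E\Bigl[F_w\cdot\one\bigl\{h(\List_w)\leq\theta\log^{b'}N\bigr\}\Bigr]\geq1-o(1),
\]
where the $o(1)$ term does not depend on $h$ or on the densities.
\end{lemma}

\begin{proof}
We use induction on $j$. For a leaf, $F_w=1$ and the list is one uniform item, so Markov's inequality gives the claim with $b'=b+1$. Now let $j\geq1$.

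\emph{The subtrees.}
For items $S_1,\dots,S_r$ of the children, let $H(S_1,\dots,S_r)$ be the mean of $h$ over the items of type $(g;(\mathrm{type}(S_u),x_u)_u)$, where $g$, the $x_u$ and the copy are uniform. Let $H_u$ be the mean of $H$ when $S_1,\dots,S_u$ are uniform in their lists and the other arguments are uniform among all items of their players. Thus $H_0$ is the average of $h$.

Reveal the choices in the $r$ subtrees in order. Put $b_0=b$, and suppose that the first $u-1$ subtrees satisfy $H_{u-1}\leq\theta\log^{b_{u-1}}N$. For an item $S$ of child $u$, let $H_{u-1}(S)$ be the mean that defines $H_{u-1}$, conditioned on $S_u=S$. Define
\[
h_u(S)=\tfrac12\bigl(H_{u-1}(S)+\one\{S\in E_u\}\bigr).
\]
The average of $h_u$ is at most $\theta\log^{b_{u-1}}N$. The induction hypothesis gives a constant $b_u\geq0$ such that the event $\mathcal G_u=\{2h_u(\List_u)\leq\theta\log^{b_u}N\}$ satisfies
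\[
\E[F_u\one_{\mathcal G_u}\mid\text{first $u-1$ subtrees}]\geq1-o(1).
\]
Here we use that different subtrees are independent. On $\mathcal G_u$, both $H_u$ and the fraction of exposed items in $\List_u$ are at most $\theta\log^{b_u}N$, so we can continue with the next child. Let $\mathcal G=\bigcap_u\mathcal G_u$. Taking conditional expectations in the order $u=r,\dots,1$ gives
\begin{equation}\label{eq:subtrees}
\E\Bigl[\one_{\mathcal G}\prod_uF_u\Bigr]\geq1-o(1).
\end{equation}

\emph{The choices of $w$.}
Fix an outcome of the subtrees in $\mathcal G$. The list of each child has $\nu=N\kappa_{j-1}$ entries. By \eqref{eq:dense} and $\log q=O(\log N)$, the marginal of $f_u$ on these entries is at most $2^c$, where $c=\theta\nu\log^{b''}N$ and $b''=2+\max_ub_u$. Let $\Phi=\prod_uf_u(\rho_u)$. Then $\Phi\leq2^{rc}$, and Lemma~\ref{lem:matching} gives $\E\Phi\geq1-2/\nu$.

Let $X=\sum_{S\in\List_w}h(S)$. At every step, at least an $\epsilon$ fraction of the entries in each child's list are unassigned. Each term of $X$ therefore has conditional mean at most $\epsilon^{-r}H_r$, given the earlier steps. Since $2^x\leq1+x$ on $[0,1]$,
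\[
\E\,2^X\leq(1+\epsilon^{-r}H_r)^\nu\leq2^{2\epsilon^{-r}H_r\nu}.
\]
Let $X_0=2\epsilon^{-r}H_r\nu+rc+\log N$. Markov's inequality gives $\Pr[X>X_0]\leq2^{-rc}/N$, and hence
\[
\E[\Phi\cdot\one\{X\leq X_0\}]\geq1-2/\nu-1/N .
\]
Since $\kappa_j=(1-\epsilon)\nu$ and $\theta\nu\geq1$, we have $X_0\leq\kappa_j\theta\log^{b'}N$ for $b'=b''+1$. Finally, $F_w=\Phi\prod_uF_u$, so the lemma follows from \eqref{eq:subtrees}.
\end{proof}

\begin{lemma}\label{lem:tv}
Consider a deterministic blackboard protocol with any number of rounds and at most $c=\theta^2MN/4$ bits of communication. Its transcript distributions under $\Null$ and $\Plant$ have total variation distance $o(1)$.
\end{lemma}

\begin{proof}
The inputs that produce a transcript $\tau$ form a product set $\prod_vR_v$. There are at most $2^c$ transcripts, so those with $\Pr_\Null[\tau]<2^{-2c}$ have total probability at most $2^{-c}$ under $\Null$. Fix any other transcript, and let $f_v$ be the density of the uniform distribution on $R_v$. Then $f_v\leq2^{2c}$ and
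\[
\frac{\Pr_\Plant[\tau]}{\Pr_\Null[\tau]}=\E_\Plant\prod_vf_v=\E\prod_vf_v(\rho_v).
\]
Decompose each $f_v$ by Lemma~\ref{lem:dense} and expand the product. Apply Lemma~\ref{lem:induction} to each term, at the root and with $h=0$. There are $O(1)$ players, so the ratio is at least $1-o(1)$, uniformly in $\tau$. Therefore $\sum_\tau\max\{0,\Pr_\Null[\tau]-\Pr_\Plant[\tau]\}=o(1)$.
\end{proof}

\subsection{The Streaming Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Using public randomness, the players draw $n=O(k\log m)$ independent points from the probability space and use them as the universe. There are at most $(m+1)^k$ feasible collections. By Hoeffding's inequality, with probability $1-o(1)$ the fraction of points covered by each of them is within $\epsilon$ of its measure. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, under either constraint and with probability $1-o(1)$,
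\[
\opt/n\geq(1-\epsilon)^p-\epsilon\ \text{ under }\Plant,\qquad
\opt/n\leq\alpha_{p+1}+(p^2+p+2)\epsilon\ \text{ under }\Null .
\]

Suppose that the algorithm uses $T$ passes and $s$ bits. The players run it on their sets in a fixed order, writing its memory on the blackboard at each change of player. This takes $O(Ts)$ bits. If the algorithm outputs a collection, they compute its coverage with $O(n)$ further bits, and $n=o(M)$ when $C$ is large. By \eqref{eq:eps}, the result distinguishes $\Plant$ from $\Null$ with advantage $1/3-o(1)$. Some fixed choice of the random bits has the same advantage. Lemma~\ref{lem:tv} now gives
\[
Ts=\Omega(\theta^2MN)=\Omega(mN^{1-\delta})=\Omega(mk^{1/p-\delta}).\qedhere
\]
\end{proof}

\end{document}
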